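\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fL}{\mathfrak{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

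\title[Generic instability for nonlinear Dirac equations]{On generic instability of standing waves of Lorentz invariant nonlinear Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Lorentz invariant nonlinear Dirac equations in three space dimensions whose self-interaction is close to a scalar (Soler) one. We prove that for an open and dense set of these equations, all axisymmetric standing waves near a given compact family of Soler waves with frequencies in $(m/3,m)$ are linearly and orbitally unstable. No spectral hypothesis is made. Under two simplicity hypotheses we also prove that, for a generic scalar interaction, every small vector, axial or pseudoscalar quartic coupling produces the instability.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that standing waves of Lorentz invariant nonlinear Dirac equations (NLDE) in $\R^3$ are generically unstable, when the self-interaction is close to a scalar one and the frequency $\omega$ lies in $(m/3,m)$. Scalar interactions and this range of frequencies are the setting of Boussaid and Cuccagna \cite{BCu}. Under spectral hypotheses they prove asymptotic stability for perturbations with two discrete symmetries. The symmetries serve, among other things, to discard an eigenvalue $2\omega$ embedded in the continuous spectrum of the linearization, and the role of this eigenvalue is left open.

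For the nonlinear Schr\"odinger equation (NLS), a nondegenerate constrained minimizer of the energy is stable, and it stays stable if the nonlinearity is slightly changed \cite{GSS}. One would like the same for a classical model of a particle with spin. We prove that near the scalar models the opposite is true: because of the eigenvalue $2\omega$, only a nowhere dense set of Lorentz invariant equations can keep a stable wave.

\subsection{The nonlinear Dirac equation}
For $m>0$ and $\psi:\R\times\R^3\to\C^4$ we consider
\begin{equation}\label{eq:NLDE}
\rmi\partial_t\psi=D_m\psi-N_G(\psi),\qquad N_G(\psi)=G_S(S,P)\beta\psi+G_P(S,P)\gamma\psi .
\end{equation}
Here $D_m=-\rmi\alpha\cdot\nabla+m\beta$ and, in terms of the standard Pauli matrices $\sigma_j$,
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\quad
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad
\gamma=\begin{pmatrix}0&\rmi I\\-\rmi I&0\end{pmatrix},\qquad
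S=\psi^*\beta\psi,\quad P=\psi^*\gamma\psi .
\]
These five matrices are Hermitian, anticommute and have square $1$. The quantities $S$ and $P$ are the scalar and the pseudoscalar Lorentz invariants of $\psi$. We call $G$ \emph{admissible} if $G\in C^\infty(\R^2,\R)$, $G(0)=0$ and $\nabla G(0)=0$. Then \eqref{eq:NLDE} is Hamiltonian, gauge invariant and Lorentz invariant. It is parity invariant if $G$ is even in $P$. By the Fierz identities, the squares of the vector and of the axial current are $\pm(S^2+P^2)$, so \eqref{eq:NLDE} contains the quartic interactions of \cite{FLR,HD}. The \emph{Soler models} \cite{Soler} are those with $G=F(S)$.

A \emph{standing wave} is a pair $(\omega,\phi)$ with $|\omega|<m$, $\phi\in H^2\setminus\{0\}$ and $(D_m-\omega)\phi=N_G(\phi)$. Then $e^{-\rmi\omega t}\phi$ solves \eqref{eq:NLDE}. By elliptic regularity and the Combes--Thomas argument, $\phi$ is smooth and decays exponentially with its derivatives. Let $(r,\theta,\vartheta)$ be spherical coordinates, $u=\cos\theta$ and $\sigma_r=\sigma\cdot x/r$. We say that $\phi$ is \emph{even} if $\beta\phi(-x)=\phi(x)$, \emph{odd} if $\beta\phi(-x)=-\phi(x)$, and \emph{axisymmetric} if
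\[
J_3\phi=\tfrac12\phi,\qquad J_3=-\rmi\partial_\vartheta+\tfrac12\operatorname{diag}(\sigma_3,\sigma_3).
\]
The standing waves of Soler models which are usually studied are \emph{radial}, that is
\begin{equation}\label{eq:radial}
\phi=\begin{pmatrix}f(r)e_\uparrow\\ \rmi h(r)\sigma_re_\uparrow\end{pmatrix},\qquad f'=-(M+\omega)h,\qquad h'+\frac2rh=(\omega-M)f .
\end{equation}
Here $f,h$ are real, $M=m-F'(f^2-h^2)$, and $e_\uparrow,e_\downarrow$ is the canonical basis of $\C^2$. Radial waves are even and axisymmetric. On them $S=f^2-h^2$ and $P=-2fhu$. An interaction which depends on $P$ therefore deforms them, and in general only the axial symmetry is left.

\begin{definition}\label{def:unstable}
A standing wave is \emph{linearly unstable} if its linearization has an eigenvalue $z$ with $\Im z>0$, see \eqref{eq:L}. It is \emph{orbitally unstable} if for each integer $s\ge2$ there is $\epsilon_1>0$ with the following property. There are solutions of \eqref{eq:NLDE}, with data arbitrarily close to $\phi$ in $H^s$, which at some positive time are at $H^s$ distance at least $\epsilon_1$ from the orbit of $\phi$ under phase changes, translations and rotations.
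\end{definition}

\subsection{State of the art}
Radial waves of Soler models, with and without nodes, were constructed in \cite{CV,BCDM,ES}. The variational approach of \cite{ES} also gives standing waves for interactions depending on $P$.

The theory of stability in $\R^3$ has been developed for Soler models. Besides \cite{BCu}, we mention the linear instability of weakly relativistic waves for supercritical powers \cite{CGG}, and their spectral stability for powers slightly below the critical one \cite{BC19}. For the cubic model, numerical work suggests that the waves become stable below $\omega\approx0.936\,m$, at least for radial perturbations \cite{Cuevas}. In dimension one there are results on orbital and asymptotic stability \cite{PS,CPS}, and studies of other interactions, for example \cite{BPZ,JKC}. We do not know of rigorous results on the stability problem for \eqref{eq:NLDE} in $\R^3$ when $G$ depends on $P$.

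The eigenvalue $2\omega$ was found in \cite{Comech}. It is related to the $\mathbf{SU}(1,1)$ symmetry of \cite{Galindo} and to the bi-frequency waves of \cite{BC18}. In $\R^3$ it has two eigenvectors, and only one of them is explained by that symmetry \cite{BCK}. Both have negative Krein signature.

For the NLS it is known that an embedded eigenvalue of negative signature leaves the real axis if a Fermi golden rule holds \cite{Grillakis,CPV}. For the NLDE, no example of such a bifurcation was known at the time of \cite{BC16}. The work closest to ours is \cite{BCCCNP}. It treats an explicitly solvable model on the line, with the nonlinearity concentrated at one point. It shows that a particular perturbation, which breaks both $\mathbf{SU}(1,1)$ and parity, destabilizes the weakly relativistic waves through the eigenvalue $2\omega$.

\subsection{Hypotheses}
Our main theorem uses only the first two hypotheses below. The operators $\fL$, $\cL$, the space $\cH$ and the vector $Y$ are defined in Sect.~\ref{sec:setup}.
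\begin{enumerate}[label={\bf(H:\arabic{*})},ref={\bf(H:\arabic{*})}]
\item\label{H1} $F=F(S)$ is admissible.
\item\label{H2} $\cK$ is a compact subset of $(m/3,m)\times H^2$ whose elements are radial standing waves for $G=F$.
\item\label{H3} For $(\omega,\phi)\in\cK$, the kernel of $\fL$ on even axisymmetric functions is $\R\,\rmi\phi$.
\item\label{H4} For $(\omega,\phi)\in\cK$, the solutions $X\in\cH\cap H^1$ of $\cL X=2\omega\Sigma_3X$ are the multiples of $Y$.
\end{enumerate}
Hypothesis \ref{H3} is part of the definition of linear stability in \cite{BCu}.

We fix a closed disc in $\R^2$ whose interior contains the origin and all the values of $(S,P)$ on the waves of $\cK$. We write $\|W\|$ for the $C^4$ norm of $W$ on this disc. By $\cW$ we denote either the space of all admissible functions or the space of those which are even in $P$. The results hold for both choices.

\subsection{Main results}

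\begin{theorem}\label{th:main}
Assume \ref{H1}--\ref{H2}. There exist $\epsilon_0>0$, a neighborhood $\mathcal U$ of $\cK$ in $\R\times H^2$, and a subset $\cG$ of the ball $\cB=\{W\in\cW:\|W\|<\epsilon_0\}$ such that the following holds.
\begin{itemize}
\item[(1)] $\cG$ is open for $\|\cdot\|$, and dense in $\cB$ for the $C^\infty$ topology.
\item[(2)] For $W\in\cG$, every axisymmetric standing wave in $\mathcal U$ of \eqref{eq:NLDE} with $G=F+W$ is linearly unstable and orbitally unstable.
\end{itemize}
\end{theorem}

Notice that the same $W$ works for all the waves of the family, with no exceptional frequencies. The waves may have nodes, they may be degenerate, and $2\omega$ may have any multiplicity. In the nondegenerate case the perturbed waves exist, and we get the following.

\begin{corollary}\label{cor:main}
Assume \ref{H1}--\ref{H3}, and let $\cW$ consist of the functions even in $P$. If $\epsilon_0$ is small and $W\in\cB$, each wave of $\cK$ continues to an even axisymmetric standing wave for $G=F+W$, with the same frequency. For $W\in\cG$ all these waves are unstable, and each of them has an odd unstable eigenfunction.
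\end{corollary}

The perturbations allowed in \cite{BCu} are even, so they do not see this instability.

Our second theorem concerns the quartic couplings. Since $S^2$ is of Soler type, the family $\varepsilon(P^2+bS^2)$ contains every quartic parity invariant interaction which is not scalar. The value $b=1$ gives the vector and the axial ones.

\begin{theorem}\label{th:quartic}
Assume \ref{H1}--\ref{H4}, with $\cK=\{(\omega,\phi)\}$. In a small ball of the space of admissible functions $W=W(S)$ there is an open and dense set with the following property. For $W$ in this set there is $\Gamma>0$ such that, for every $b\in\R$, the wave of frequency $\omega$ which continues $\phi$ for
\[
G=F(S)+W(S)+\varepsilon(P^2+bS^2)
\]
has an eigenvalue $z_\varepsilon=2\omega+O(\varepsilon)$ with
\[
\Im z_\varepsilon=\Gamma\varepsilon^2+o(\varepsilon^2)\quad\text{as }\varepsilon\to0 .
\]
In particular it is linearly and orbitally unstable for all small $\varepsilon\neq0$.
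\end{theorem}

\begin{remark}\label{rem:poly}
The proof of Theorem \ref{th:main} shows also that, if $n$ is large, almost every small polynomial of degree at most $n$ in $\cW$ belongs to $\cG$. The theorem applies in particular to the cubic Soler model $F=S^2/2$, at the frequencies in $(m/3,m)$ where its waves are believed to be stable.
\end{remark}

\begin{remark}\label{rem:su11}
In contrast with \cite{BCCCNP}, no symmetry is broken here. The charge conjugation $C$ anticommutes with $D_m$, $\beta$ and $\gamma$. Hence every equation \eqref{eq:NLDE} is invariant under $\psi\mapsto a\psi+a'C\psi$ with $|a|^2-|a'|^2=1$. The eigenvector which comes from this group persists. It is the other one, due to the special form of the Soler interaction, which becomes unstable.
\end{remark}

\begin{remark}\label{rem:limits}
We leave three questions open. We do not treat $\omega\le m/3$. For $\omega<m/3$ the point $2\omega$ lies in the spectral gap, and an instability caused by a simple eigenvalue there would have to be nonlinear. We say nothing about interactions far from the scalar ones. Finally, we do not decide whether a given function, such as $F=S^2/2$, belongs to the open and dense set of Theorem \ref{th:quartic}. This amounts to the nonvanishing of the number \eqref{eq:Gamma}.
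\end{remark}

The proof of Theorem \ref{th:main} has three steps. First, the minimum principle for harmonic functions shows that after any small perturbation the resolvent has a pole near $2\omega$ in the closed upper half plane. This needs no information on multiplicities or Jordan blocks. Second, a real pole has to satisfy infinitely many conditions, one for each channel into which it could radiate. Counting such conditions is a known way of removing embedded eigenvalues of selfadjoint operators \cite{AHS,AHM}.

Third, we prove that infinitely many of these conditions are independent. This is the main point. The admissible perturbations are very constrained: they depend only on $(S,P)$, and they also move the wave. We use functions $W$ concentrated near the vacuum $S=P=0$. They act essentially only on the far tail of the wave, where the Fermi golden rule can be computed.

\subsection{Notation and preliminaries}
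A bar denotes complex conjugation and a star denotes the adjoint. The $L^2$ product $\langle\cdot,\cdot\rangle$ is antilinear in the first argument. We write $H^s_\delta=\{\psi:e^{\delta\langle x\rangle}\psi\in H^s\}$ and $L^2_\delta=H^0_\delta$. With $L=-\rmi x\times\nabla$ and $L_-=L_1-\rmi L_2$ we have
\begin{equation}\label{eq:sigma}
\sigma_r\,\sigma\cdot\nabla=\partial_r-r^{-1}\sigma\cdot L,\qquad
\sigma\cdot\nabla\,\sigma_r=\partial_r+r^{-1}(2+\sigma\cdot L).
\end{equation}
For these formulas and for the free Dirac resolvent see \cite{Thaller}.

\subsection{Structure of the article}
In Sect.~\ref{sec:setup} we describe the linearization and parametrize the waves near a radial one. In Sect.~\ref{sec:spectrum} we study the resolvent near $2\omega$. Sect.~\ref{sec:tail} contains the computations at spatial infinity. In Sect.~\ref{sec:FGR} we prove the Fermi golden rule and Theorem \ref{th:main}, and in Sect.~\ref{sec:quartic} we prove Theorem \ref{th:quartic}. The Appendix passes from linear to orbital instability.

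\section{Set up and symmetries}\label{sec:setup}

\subsection{Set up}
Let $G$ be admissible and $\phi\in H^2$. Put $B_S=\beta$ and $B_P=\gamma$. The indices $a,a'$ run over $\{S,P\}$, and the derivatives $G_a$, $G_{aa'}$ are evaluated on $\phi$. The differential of $(D_m-\omega)\phi-N_G(\phi)$ is the real linear operator
\[
\fL\rho=\Big(D_m-\omega-\sum_aG_aB_a\Big)\rho-2\sum_{a,a'}G_{aa'}\Re(\phi^*B_{a'}\rho)\,B_a\phi .
\]
At a standing wave, the linearized equation for $\psi=e^{-\rmi\omega t}(\phi+\rho)$ is $\rmi\rho_t=\fL\rho$. We replace $(\rho,\bar\rho)$ by a general pair $X=(X_1,X_2)$, and set $\Sigma_3X=(X_1,-X_2)$. The equation becomes $\rmi\Sigma_3X_t=\cL X$, where
\begin{equation}\label{eq:L}
\begin{aligned}
&\cL=\cL^0_\omega+V,\qquad \cL^0_\omega=\operatorname{diag}(D_m-\omega,\overline{D_m}-\omega),\\
&V=-\sum_aG_a\operatorname{diag}(B_a,\overline{B_a})-\sum_{a,a'}G_{aa'}e_ae_{a'}^*,\qquad e_a=(B_a\phi,\overline{B_a\phi}).
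\end{aligned}
\end{equation}
We call $z$ an \emph{eigenvalue} if $\cL X=z\Sigma_3X$ for some $X\in H^1\setminus\{0\}$. The matrix $V$ is Hermitian and $|V|\le C|\phi|^2$, whether or not $\phi$ is a standing wave. The \emph{densities} of $X$ are
\[
d(X)=(d_S(X),d_P(X)),\qquad d_a(X)=e_a^*X=\phi^*B_aX_1+\overline{\phi^*B_a\overline{X_2}} .
\]

\subsection{Symmetries}
Let $\cH$ be the space of the $X\in L^2$ such that $X_1$ and $\overline{X_2}$ are axisymmetric. Let $\cH_{\pm\delta}$ be its analogues in $L^2_{\pm\delta}$. If $\phi$ is axisymmetric, the densities of $X\in\cH$ do not depend on $\vartheta$, and $\cL$ preserves $\cH$.

If $G=F$ and $\phi$ is radial there is a finer decomposition, as in \cite{BCK}. Let $E_\ell$ be spanned by $Y_\ell^0e_\uparrow$ and $Y_\ell^1e_\downarrow$, where the $Y^j_\ell$ are the spherical harmonics and $Y_0^1=0$. The \emph{sector} $\cH^\ell$ consists of the $X$ such that $X_1$ and $\overline{X_2}$ have the form $(v,\rmi\sigma_rv')$, with $v,v'\in L^2(r^2dr)\otimes E_\ell$. Then $\cH=\bigoplus_{\ell\ge0}\cH^\ell$. Since $\sigma\cdot L$ preserves $E_\ell$, \eqref{eq:sigma} shows that $\cL^0_\omega$ preserves $\cH^\ell$. Moreover
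\[
\phi^*\beta(v,\rmi\sigma_rv')=fe_\uparrow^*v-he_\uparrow^*v'
\]
is a radial function times $Y^0_\ell$. So $V$ preserves $\cH^\ell$ too.

We also use the antilinear map $(\Theta\psi)(x)=\beta\overline{\psi(x_1,-x_2,x_3)}$. It commutes with $D_m$, $\beta$, $\gamma$, $J_3$ and $N_G$, and it fixes the radial waves.

\begin{lemma}\label{lem:Y}
Let $(\omega,\phi)$ be an axisymmetric standing wave with $\Theta\phi=\phi$, and let $Y=(0,\overline{\gamma\phi})$. Then $\langle Y,\Sigma_3Y\rangle=-\|\phi\|_2^2$ and
\begin{equation}\label{eq:Y}
(\cL-2\omega\Sigma_3)Y=-2G_P\,(0,\bar\phi)-|\phi|^2\,(G_{SP}e_S+G_{PP}e_P).
\end{equation}
In particular $\cL Y=2\omega\Sigma_3Y$ if $G=F(S)$.
\end{lemma}

\begin{proof}
The function $\phi^*\beta\gamma\phi$ is purely imaginary and independent of $\vartheta$. By $\Theta\phi=\phi$, its value at $x$ is the conjugate of its value at $(x_1,-x_2,x_3)$. So it vanishes, and $d(Y)=(0,|\phi|^2)$. Since $\gamma$ anticommutes with $D_m$ and $\beta$, the stationary equation gives
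\[
(D_m-G_S\beta-G_P\gamma+\omega)\gamma\phi=-2G_P\phi .
\]
These two facts yield \eqref{eq:Y}.
\end{proof}

\subsection{Coordinates near a radial wave}
From now on we fix a radial wave $(\omega_0,\phi)$ for $G=F$, with $\omega_0\in(m/3,m)$. The symbols $\fL$, $\cL$, $e_a$, $d_a$ and $Y$ refer to this wave, and its potential is $V_0$. We set
\begin{equation}\label{eq:constants}
z_0=2\omega_0,\quad \kappa=\sqrt{m^2-\omega_0^2},\quad k=\sqrt{9\omega_0^2-m^2},\quad \mu=\frac{\kappa}{m+\omega_0},\quad \nu=\frac{k}{m+3\omega_0}.
\end{equation}

On the axisymmetric functions, with the product $\Re\langle\cdot,\cdot\rangle$, the operator $\fL$ is selfadjoint. It differs from $D_m-\omega_0$ by an exponentially decaying term. So its kernel $K$ is finite dimensional and consists of smooth exponentially decaying functions. If $\Pi$ is the orthogonal projection on $K$, then $\fL+\Pi:H^{s+1}\to H^s$ is invertible for $s=0,1$. Conjugation by $e^{\pm\delta\langle x\rangle}$ changes this operator by $O(\delta)$ in norm. We fix $\delta\in(0,\kappa/4)$ so small that it is also invertible from $H^{s+1}_{\pm\delta}$ to $H^s_{\pm\delta}$.

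Our parameters are $p=(W,\omega,y)$, with $y\in K$, close to $p_0=(0,\omega_0,0)$.

\begin{lemma}\label{lem:coord}
For $p$ close to $p_0$ there is a unique axisymmetric $\phi_p$ close to $\phi$ in $H^2$ such that
\begin{equation}\label{eq:LS}
(D_m-\omega)\phi_p-N_{F+W}(\phi_p)+\Pi(\phi_p-\phi)=y .
\end{equation}
Let $V_p$ be the potential \eqref{eq:L} for $F+W$ and $\phi_p$. Then we have the following.
\begin{itemize}
\item[(1)] The maps $p\mapsto\phi_p\in H^2_\delta$ and $p\mapsto e^{2\delta\langle x\rangle}V_p\in L^\infty$ are $C^1$.
\item[(2)] Every axisymmetric standing wave for $F+W$ which is close to $(\omega_0,\phi)$ has the form $(\omega,\phi_p)$.
\item[(3)] The derivatives at $p_0$ in the direction $W$ are $\dot\phi(W)=(\fL+\Pi)^{-1}N_W(\phi)$ and
\begin{equation}\label{eq:Vdot}
\dot V(W)=-\sum_{a,a'}W_{aa'}e_ae_{a'}^*-\sum_aW_a\operatorname{diag}(B_a,\overline{B_a})+O\big(|\phi|\,|\dot\phi(W)|\big).
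\end{equation}
\item[(4)] Assume \ref{H3}. If $W$ is even in $P$ and $y=0$, then $(\omega,\phi_p)$ is an even standing wave with $\Theta\phi_p=\phi_p$. It is radial if $W=W(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:LS} is a $C^1$ function of $(W,\omega,\phi_p)\in C^4\times\R\times H^2$ with values in $H^1$. The same holds with the weight $\delta$. We apply the implicit function theorem in both settings, and by uniqueness the two solutions coincide. This gives (1) and (3). The last term of \eqref{eq:Vdot} is the third derivative of $\psi\mapsto F(\psi^*\beta\psi)$, which is $O(|\psi|)$, applied to $\dot\phi(W)$. For (2) take $y=\Pi(\tilde\phi-\phi)$, where $\tilde\phi$ is the given wave.

In case (4), equation \eqref{eq:LS} is invariant under parity and $\Theta$, and hence so is $\phi_p$. Then $\Pi(\phi_p-\phi)$ is even and fixed by $\Theta$. By \ref{H3} it is a real multiple of $\rmi\phi$, and $\Theta(\rmi\phi)=-\rmi\phi$, so it vanishes. If $W=W(S)$, the implicit function theorem can be applied in the space of radial functions.
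\end{proof}

\section{The spectrum near $2\omega$}\label{sec:spectrum}

For $\Im z>0$ we set
\[
\cR(z,\omega)=(\cL^0_\omega-z\Sigma_3)^{-1}=\operatorname{diag}\big((D_m-\omega-z)^{-1},(\overline{D_m}-\omega+z)^{-1}\big).
\]
The kernel of $(D_m-E)^{-1}$ is $(D_m+E)e^{\rmi\sqrt{E^2-m^2}|x|}/(4\pi|x|)$. At $(z_0,\omega_0)$ the two energies are $3\omega_0>m$ and $-\omega_0\in(-m,m)$. So $\cR(z,\omega):\cH_\delta\to\cH_{-\delta}$ extends to a neighborhood of $(z_0,\omega_0)$ as a family of compact operators, analytic in $z$ and smooth in $\omega$. On $\cH_{-\delta}$ we define
\[
T(z,p)=1+\cR(z,\omega)V_p .
\]
Let $(\omega,\phi_p)$ be a standing wave. If $\Im z>0$ and $T(z,p)X=0$ with $X\ne0$, then $X\in H^1$, and $z$ is an unstable eigenvalue.

The operator $T(z,p_0)$ is invertible for large $\Im z$. By the analytic Fredholm theorem it is invertible in a punctured disc around $z_0$. The space
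\[
\mathcal N=\ker T(z_0,p_0)
\]
is finite dimensional, contains $Y$, and is invariant under the projections on the sectors. So it is contained in the sectors with $\ell\le\ell_0$, for some $\ell_0$.

For real $z$ close to $z_0$, only the first component of $\cR$ has an imaginary part. Indeed, let $E=\omega+z$ and $k_E=\sqrt{E^2-m^2}$. For $g\in\cH_\delta$, the number $\langle g,\Im\cR\,g\rangle$ is a positive multiple of the squared $L^2$ norm, on the sphere of radius $k_E$, of the positive energy part of $\widehat{g_1}$. Thus
\begin{equation}\label{eq:pos}
\Im\cR(z,\omega)\ge0 .
\end{equation}
This is where we use the position of $2\omega$, inside the interval $(m-\omega,m+\omega)$.

For $A\in E_\ell$ define the free wave
\[
\Psi^0_A(z,\omega)=\Big(\big(v,\,-\rmi\sigma\cdot\nabla v/(m+E)\big),\,0\Big),\qquad v=c_\ell\,k_Ej_\ell(k_Er)A .
\]
Here $j_\ell$ is the spherical Bessel function, and $c_\ell$ is chosen so that the incoming part of $v$ is $r^{-1}e^{-\rmi k_Er}A$. We extend the definition linearly to finite sums. If $\langle g,\Im\cR\,g\rangle=0$, then $\cR g=\cR^*g$, the function $\cR g$ has no outgoing part, and $\langle\Psi_A^0,g\rangle=0$ for all $A$.

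A \emph{scattering state} with incoming pattern $A$ is a solution $\Psi\in\cH_{-\delta}$, lying in finitely many sectors, of
\begin{equation}\label{eq:scatt}
\Psi+\cR(z,\omega)V_0\Psi=\Psi^0_A(z,\omega).
\end{equation}
If $A\in E_\ell$ with $\ell>\ell_0$, then \eqref{eq:scatt} has a unique solution in the sector $\ell$ for $(z,\omega)$ near $(z_0,\omega_0)$. It depends smoothly on $(z,\omega)$.

\begin{lemma}\label{lem:real}
Let $z$ be real, $g\in\cH_\delta$ and $T(z,p)X=\cR g$. Put $g'=g-V_pX$. Then
\[
\Im\langle g,X\rangle=\langle g',\Im\cR\,g'\rangle\ge0 .
\]
If this number is zero, then $X$ has no outgoing part, and for every scattering state $\Psi$ at $(z,\omega)$
\begin{equation}\label{eq:orth}
\langle\Psi,\,g-(V_p-V_0)X\rangle=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $X=\cR g'$. So $\langle g,X\rangle=\langle g',\cR g'\rangle+\langle V_pX,X\rangle$, and the last term is real. If $\langle g',\Im\cR\,g'\rangle=0$, then $X=\cR^*g'$ and $\langle\Psi_A^0,g'\rangle=0$. By \eqref{eq:scatt},
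\[
\langle\Psi,g'\rangle=-\langle\cR V_0\Psi,g'\rangle=-\langle V_0\Psi,\cR^*g'\rangle=-\langle\Psi,V_0X\rangle ,
\]
which is \eqref{eq:orth}.
\end{proof}

The next lemma says that the eigenvalue $2\omega$ cannot escape to the unphysical sheet.

\begin{lemma}\label{lem:pole}
Let $r_0>0$ be small. For all $p$ close enough to $p_0$ there is $z$ with $|z-z_0|\le r_0$ and $\Im z\ge0$ such that $T(z,p)$ is not invertible. If $W$ is even in $P$ and $\phi_p$ is even, $z$ can be chosen so that $\ker T(z,p)$ contains a nonzero odd function.
\end{lemma}

\begin{proof}
Let $D$ be the closed half disc. Suppose that $p_n\to p_0$ and that $T(z,p_n)$ is invertible for all $z\in D$. The functions
\[
h_n(z)=\Im\langle\Sigma_3Y,\,T(z,p_n)^{-1}\cR(z,\omega_n)\Sigma_3Y\rangle
\]
are harmonic in a neighborhood of $D$. They are nonnegative on the diameter, by Lemma \ref{lem:real}. They are uniformly bounded on the half circle, since $T(z,p_0)$ is invertible there. By the minimum principle, $h_n\ge-C$ on $D$ for large $n$.

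On the other hand, Lemma \ref{lem:Y} gives $(\cL-z\Sigma_3)Y=(z_0-z)\Sigma_3Y$. So for $0<t<r_0$
\[
\lim_{n\to\infty}h_n(z_0+\rmi t)=\Im\frac{\langle\Sigma_3Y,Y\rangle}{-\rmi t}=-\frac{\|\phi\|_2^2}{t}.
\]
For small $t$ this is a contradiction. Since $Y$ is odd, the argument can be repeated in the odd subspace when this is invariant.
\end{proof}

Finally we reduce $T$ to finite dimension. Let $Q$ be a bounded projection of $\cH_{-\delta}$ on $\mathcal N$, and let $Q'$ be one on the range of $T(z_0,p_0)$. For $(z,p)$ near $(z_0,p_0)$, the operator $Q'T(z,p)$ is an isomorphism from $\ker Q$ to this range. So for $\xi\in\mathcal N$ there is a unique
\begin{equation}\label{eq:red}
X(z,p)\xi\in\xi+\ker Q\qquad\text{with}\qquad Q'T(z,p)X(z,p)\xi=0 .
\end{equation}
It is linear in $\xi$ and $C^1$ in $(z,p)$, and $X(z_0,p_0)\xi=\xi$. Every element of $\ker T(z,p)$ has this form.

\section{Behavior at spatial infinity}\label{sec:tail}

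In this section $(z,\omega)=(z_0,\omega_0)$. For $|E|<m$ consider the decaying solution of $D_m\phi_E=E\phi_E$ in $r>0$ given by
\[
\phi_E=\begin{pmatrix}f_Ee_\uparrow\\ \rmi h_E\sigma_re_\uparrow\end{pmatrix},\qquad f_E=c_0\frac{e^{-\sqrt{m^2-E^2}\,r}}{r},\qquad h_E=-\frac{f_E'}{m+E}.
\]
In \eqref{eq:radial} the function $M-m$ decays exponentially. By standard asymptotic integration, for a suitable real $c_0\neq0$,
\begin{equation}\label{eq:phitail}
\phi=\phi_{\omega_0}+O(e^{-2\kappa r}),\qquad V_0=O(e^{-2\kappa r}).
\end{equation}
In particular $h/f\to\mu\in(0,1)$. So $S>0$ for large $r$, and $P/S\to-\nu_0u$ with $\nu_0=2\mu/(1-\mu^2)$.

\begin{lemma}\label{lem:asym}
Let $X\in\cH_{-\delta}$ lie in finitely many sectors, and let $(\cL-z_0\Sigma_3)X=g$ for $r>1$, with $g=O(e^{-2\kappa r})$. Then
\[
X=X^\infty+O(e^{-3\kappa r/2}),
\]
where $X^\infty$ solves the free equation $(\cL_{\omega_0}^0-z_0\Sigma_3)X^\infty=0$ for $r>1$, and $X_2^\infty=O(e^{-\kappa r})$. If $g=0$ and $X^\infty=0$, then $X=0$ for $r>1$.
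\end{lemma}

\begin{proof}
In each sector the equation is a first order system of ordinary differential equations in $r$. The solutions of the free system behave like $e^{\pm\rmi kr}/r$ in the first component and like $e^{\pm\kappa r}/r$ in the second. Its propagator from $r'$ to $r\le r'$ is $O((r'/r)e^{\kappa(r'-r)})$.

The function $e^{(2\kappa-\delta)r}(g-V_0X)$ is in $L^2$, and $\delta<\kappa/4$. So variation of constants from $r=\infty$ gives a particular solution which is $O(e^{-3\kappa r/2})$. Its difference with $X$ is a free solution in $L^2_{-\delta}$, and therefore contains no term $e^{\kappa r}/r$.

If $g=0$ and $X^\infty=0$, then $X$ solves a homogeneous Volterra equation. For large $R$ the Volterra operator is a contraction for the norm $\sup_{r\ge R}e^{3\kappa r/2}|X|$. So $X$ vanishes for $r\ge R$, and then for $r>1$.
\end{proof}

Let $\Psi$ be a scattering state with incoming pattern $A$. It is smooth, and by Lemma \ref{lem:asym} we have $\Psi_2=O(e^{-\kappa r})$ and
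\[
\Psi_1=\frac{e^{-\rmi kr}}{r}\begin{pmatrix}A\\-\nu\sigma_rA\end{pmatrix}+\frac{e^{\rmi kr}}{r}\begin{pmatrix}A'\\ \nu\sigma_rA'\end{pmatrix}+O(r^{-2})
\]
for some $A'$. Together with \eqref{eq:phitail} this gives
\begin{equation}\label{eq:dPsi}
\begin{aligned}
&d(\Psi)=c_0e^{-\kappa r}r^{-2}\big(e^{-\rmi kr}\zeta^-(u)+e^{\rmi kr}\zeta^+(u)+O(1/r)\big),\\
&\zeta^-=\big((1-\rmi\mu\nu)\,e_\uparrow^*A,\ -(\mu+\rmi\nu)\,e_\uparrow^*\sigma_rA\big),
\end{aligned}
\end{equation}
where $\zeta^\pm$ are polynomials in $u$.

Next we show that no eigenvector at $2\omega_0$ is invisible to the Lorentz invariants.

\begin{lemma}\label{lem:visible}
Let $X\in\mathcal N\setminus\{0\}$. Then
\begin{equation}\label{eq:decay}
X_1=O(e^{-3\kappa r/2}),\qquad X_2=O(e^{-\kappa r}).
\end{equation}
Moreover there are an integer $n$ and a nonzero polynomial $\zeta=(\zeta_S,\zeta_P)$ such that
\begin{equation}\label{eq:dX}
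d(X)=e^{-2\kappa r}r^{-n}\big(\zeta(u)+O(1/r)\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:real} with $g=0$, the function $X=-\cR V_0X$ has neither an incoming nor an outgoing part. So $X_1^\infty=0$, which gives \eqref{eq:decay}. Also $X_2^\infty\ne0$, by Lemma \ref{lem:asym} and uniqueness for the radial system. Write $\overline{X_2^\infty}=\gamma\eta$. Then $\eta\neq0$ is axisymmetric, decays, and solves $D_m\eta=\omega_0\eta$. So
\[
\eta=\big(v,\,-\rmi\sigma\cdot\nabla v/(m+\omega_0)\big),
\]
where $v=(v_\uparrow,v_\downarrow)$ is a finite sum of separated decaying solutions of $\Delta v=\kappa^2v$, with $L_3v_\uparrow=0$ and $L_3v_\downarrow=v_\downarrow$.

Up to $O(e^{-5\kappa r/2})$, the vector $d(X)$ is the conjugate of $(\phi_{\omega_0}^*\beta\gamma\eta,\ \phi_{\omega_0}^*\eta)$. This is $e^{-2\kappa r}$ times a polynomial in $1/r$ and $u$. So it is enough to prove that $\phi_{\omega_0}^*\eta\not\equiv0$. By \eqref{eq:sigma},
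\[
\phi_{\omega_0}^*\eta=f_{\omega_0}v_\uparrow+\frac{f_{\omega_0}'}{(m+\omega_0)^2}\Big(\partial_rv_\uparrow-\frac1rL_-v_\downarrow\Big).
\]
Suppose that this vanishes identically. The coefficient of $e^{-2\kappa r}r^{-2}$ is $c_0(1+\mu^2)\lim re^{\kappa r}v_\uparrow$. So the limit is zero, and then $v_\uparrow=0$. It follows that $L_-v_\downarrow=0$. But $L_-$ is injective on the functions with $L_3=1$. Hence $v=0$, a contradiction.
\end{proof}

We now introduce the perturbations concentrated near the vacuum. Let $s_R=S(\phi)|_{r=R}$, so that $s_R\sim c_0^2(1-\mu^2)e^{-2\kappa R}R^{-2}$. For real functions $\chi\in C_c^\infty(0,\infty)$ and $\varpi$ we set
\begin{equation}\label{eq:WR}
w(S,P)=\chi(S)\,\varpi(P/S),\qquad W_R(S,P)=s_R\,w(S/s_R,P/s_R).
\end{equation}

\begin{lemma}\label{lem:pairing}
Let $\Psi$ be a scattering state, and let $X$ be smooth and satisfy \eqref{eq:decay}. Assume one of the following:
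\begin{itemize}
\item[(a)] $\varpi\in C_c^\infty(\R)$ and \eqref{eq:dX} holds;
\item[(b)] $\varpi\equiv1$ and the first component of \eqref{eq:dX} holds, with $n=2$.
\end{itemize}
Then, as $R\to\infty$, we have $\|\dot\phi(W_R)\|_{L^2_{-\delta}}=o(R^{2-n}e^{-\kappa R})$ and
\begin{equation}\label{eq:pairing}
\langle\Psi,\dot V(W_R)X\rangle=c_1R^{2-n}e^{-\kappa R}\big(e^{\rmi kR}\cI_-+e^{-\rmi kR}\cI_++o(1)\big).
\end{equation}
Here $c_1\neq0$, the numbers $\cI_\pm$ do not depend on $R$, and
\begin{equation}\label{eq:I}
\cI_-=\int_{-1}^1\int_\R e^{(\rmi k-3\kappa)t}\sum_{a,a'}\overline{\zeta_a^-(u)}\;w_{aa'}\big(e^{-2\kappa t},-\nu_0ue^{-2\kappa t}\big)\,\zeta_{a'}(u)\,dt\,du .
\end{equation}
\end{lemma}

\begin{proof}
The first derivatives of $W_R$ are $O(1)$ and the second derivatives are $O(1/s_R)$. The set of the $x$ where $(S,P)\in\operatorname{supp}W_R$ consists of a part in a shell $|r-R|\le C$ and of a part $\Omega_R$ near the zeros of $S$.

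We first describe $\Omega_R$. We have $S(0)=f(0)^2>0$ and, by \eqref{eq:radial}, $S'=4h(h/r-\omega_0f)$. At a zero of $S$ we have $f=\pm h\neq0$. If the zero is not simple, then $f=h$, $r=1/\omega_0$ and $S''=-4h^2/r^2<0$. So the zeros are finitely many, and only the simple ones matter, because $S>0$ on the support of $W_R$. Near a simple zero, $r$ is confined to an interval of length $O(s_R)$. In case (a) also $u$ is confined to such an interval, since $P=-2fhu$. Thus $|\Omega_R|=O(s_R^2)$ in case (a) and $|\Omega_R|=O(s_R)$ in case (b).

Since $(\fL+\Pi)^{-1}$ is bounded on $L^2_{-\delta}$, we get
\[
\|\dot\phi(W_R)\|_{L^2_{-\delta}}\le C\|N_{W_R}(\phi)\|_{L^2_{-\delta}}\le C\big(e^{-(\kappa+\delta)R}+|\Omega_R|^{1/2}\big)=o(R^{2-n}e^{-\kappa R}).
\]
The functions $\Psi$ and $X$ are bounded. So the same bound holds for the contribution of the last term of \eqref{eq:Vdot}.

The second term of \eqref{eq:Vdot} does not mix the two components of $X$. On the shell we have $|\Psi_1||X_1|+|\Psi_2||X_2|=O(e^{-3\kappa R/2})$. So this term contributes $O(R^2e^{-3\kappa R/2}+s_R)$.

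The first term of \eqref{eq:Vdot} contributes
\[
-\int\sum_{a,a'}\overline{d_a(\Psi)}\,(W_R)_{aa'}\,d_{a'}(X)\,dx .
\]
The integral over $\Omega_R$ is $O(s_R)$. In case (a) this follows from $|\Omega_R|=O(s_R^2)$. In case (b) it follows by one integration by parts in $r$, writing $W_R''(S)=\partial_r(W_R'(S))/S'$.

On the shell put $r=R+t$. Then $(S,P)/s_R\to e^{-2\kappa t}(1,-\nu_0u)$ uniformly, and $dx=2\pi R^2(1+o(1))\,dt\,du$. Inserting \eqref{eq:dPsi} and \eqref{eq:dX} we obtain \eqref{eq:pairing} and \eqref{eq:I}, with $c_1=-2\pi/(c_0(1-\mu^2))$.
\end{proof}

To evaluate \eqref{eq:I} we put $S=e^{-2\kappa t}$. Then $e^{(\rmi k-3\kappa)t}=S^\lambda$, with $\lambda=\frac32-\frac{\rmi k}{2\kappa}$. We fix $\chi$ so that
\begin{equation}\label{eq:mellin}
m_1=\frac1{2\kappa}\int_0^\infty\chi(S)S^{\lambda-3}\,dS\neq0 .
\end{equation}

\section{The Fermi golden rule}\label{sec:FGR}

For $\ell>\ell_0$ let $\Psi_\ell(z,\omega)$ be the scattering state with incoming pattern
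\[
\mathsf P_\ell'(u)\sin\theta\,e^{\rmi\vartheta}e_\downarrow\in E_\ell ,
\]
where $\mathsf P_\ell$ is the Legendre polynomial. We write $\Psi_\ell=\Psi_\ell(z_0,\omega_0)$.

\begin{proposition}\label{prop:rank}
For every $\xi\in\mathcal N\setminus\{0\}$, the real linear map
\[
\cW\ni W\longmapsto\big(\langle\Psi_\ell,\dot V(W)\xi\rangle\big)_{\ell>\ell_0}
\]
has infinite rank.
\end{proposition}

\begin{proof}
A finite linear combination $\Psi$ of the $\Psi_\ell$ has incoming pattern $q(u)\sin\theta\,e^{\rmi\vartheta}e_\downarrow$, with $q$ a polynomial. These $q$ form a subspace of finite codimension of $\C[u]$. Suppose that the rank is finite. Then there is a smaller subspace $\mathcal Q$, still of finite codimension, such that
\[
\langle\Psi,\dot V(W)\xi\rangle=0\qquad\text{for all }q\in\mathcal Q\text{ and }W\in\cW .
\]

Take $W=W_R$ with an even $\varpi\in C_c^\infty(\R)$. This $W$ belongs to both versions of $\cW$. Lemmas \ref{lem:visible} and \ref{lem:pairing} give $e^{\rmi kR}\cI_-+e^{-\rmi kR}\cI_+\to0$ as $R\to\infty$. Hence $\cI_-=0$. By \eqref{eq:dPsi} we have $\zeta^-=(0,-(\mu+\rmi\nu)(1-u^2)q)$. So
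\begin{equation}\label{eq:ann}
\int_{-1}^1(1-u^2)\,\overline{q(u)}\,F_\varpi(u)\,du=0\qquad\text{for all }q\in\mathcal Q,
\end{equation}
where
\[
F_\varpi(u)=\int_\R e^{(\rmi k-3\kappa)t}\,\big(w_{SP}\,\zeta_S(u)+w_{PP}\,\zeta_P(u)\big)\,dt
\]
and the derivatives of $w$ are evaluated as in \eqref{eq:I}.

With $\tau=P/S=-\nu_0u$ we have
\[
w_{PP}=\frac{\chi}{S^2}\varpi''(\tau),\qquad w_{SP}=\Big(\frac\chi S\Big)'\varpi'(\tau)-\frac{\chi}{S^2}\,\tau\varpi''(\tau).
\]
An integration by parts in $S$ and \eqref{eq:mellin} yield
\begin{equation}\label{eq:F}
F_\varpi=m_1\big[(\zeta_P-\tau\zeta_S)\,\varpi''(\tau)+(1-\lambda)\,\zeta_S\,\varpi'(\tau)\big].
\end{equation}
Since $\zeta\ne0$ and $\lambda\neq1$, the right side is a nonzero differential operator with polynomial coefficients, applied to $\varpi$. So for every open interval $J\subset(0,\nu_0)$ there is a real even $\varpi$, supported in $J\cup(-J)$, with $F_\varpi\neq0$. Disjoint intervals give functions $F_\varpi$ with disjoint supports. Hence the $F_\varpi$ span a space of infinite dimension.

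But polynomials are dense in $C([-1,1])$ and $\mathcal Q$ has finite codimension. So the continuous functions which satisfy \eqref{eq:ann} form a space of finite dimension. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Fix $(\omega_0,\phi)\in\cK$, and let $\mathbb S$ be the unit sphere of $\mathcal N$. For real $z$ and $\xi\in\mathbb S$ we set, in the notation of \eqref{eq:red},
\[
\Phi_\ell(z,p,\xi)=\langle\Psi_\ell(z,\omega),\,(V_p-V_0)X(z,p)\xi\rangle .
\]
Each $\Phi_\ell$ is $C^1$ near $(z_0,p_0)$. By Lemma \ref{lem:real} with $g=0$, we have
\begin{equation}\label{eq:nec}
z\in\R,\quad\ker T(z,p)\neq0\quad\Longrightarrow\quad\Phi_\ell(z,p,\xi)=0\ \text{ for some $\xi\in\mathbb S$ independent of $\ell$.}
\end{equation}
Since $V_p-V_0$ vanishes at $p_0$, the derivative of $\Phi_\ell$ at $(z_0,p_0,\xi)$ in the direction $W$ is $\langle\Psi_\ell,\dot V(W)\xi\rangle$.

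Let $n_0=2+\dim K+\dim\mathbb S$ be the number of the real variables $(z,\omega,y,\xi)$. By Proposition \ref{prop:rank} and the compactness of $\mathbb S$, we can find a finite dimensional subspace $\cW_1\subset\cW$ and a finite set $\Lambda$ of indices with the following property. The differential of $\Phi=(\Phi_\ell)_{\ell\in\Lambda}$ along $\cW_1$ has real rank at least $n_0+1$ at $(z_0,p_0,\xi)$, for every $\xi\in\mathbb S$.

By continuity there are $r_0,\epsilon>0$ such that the same holds whenever
\[
|z-z_0|<2r_0,\qquad\|W\|<2\epsilon,\qquad|\omega-\omega_0|<2\epsilon,\qquad\|y\|<2\epsilon .
\]
We take $r_0$ small, and then we decrease $\epsilon$ so that Lemma \ref{lem:pole} applies to all these $p$.

Let $\mathcal E$ be the set of the $W$, with $\|W\|<\epsilon$, such that $T(z,p)$ is not invertible for some real $z$ and some $(\omega,y)$ with
\[
|z-z_0|\le r_0,\qquad|\omega-\omega_0|\le\epsilon,\qquad\|y\|\le\epsilon .
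\]
These variables range over a compact set, so $\mathcal E$ is closed in the ball $\|W\|<\epsilon$.

Fix any $W$ in this ball, and restrict $\Phi$ to the functions $W+W_1$ with $W_1\in\cW_1$ small. In the variables $(W_1,z,\omega,y,\xi)$, the zero set of $\Phi$ is locally contained in a $C^1$ submanifold of dimension
\[
\dim\cW_1+n_0-(n_0+1)=\dim\cW_1-1 .
\]
So its projection on $\cW_1$ has measure zero. By \eqref{eq:nec}, $W+W_1\notin\mathcal E$ for almost every small $W_1\in\cW_1$. Thus the complement of $\mathcal E$ is dense for the $C^\infty$ topology.

Now let $W\notin\mathcal E$, and consider an axisymmetric standing wave for $F+W$ close to $(\omega_0,\phi)$. By Lemma \ref{lem:coord} it is some $(\omega,\phi_p)$, with $|\omega-\omega_0|\le\epsilon$ and $\|y\|\le\epsilon$. Lemma \ref{lem:pole} gives a point $z$ of the closed half disc where $T(z,p)$ is not invertible. This $z$ is not real, because $W\notin\mathcal E$. Hence $\Im z>0$, and the wave is linearly unstable. It is orbitally unstable by Proposition \ref{prop:orb}.

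To finish, we cover $\cK$ by finitely many of these neighborhoods and let $\mathcal U$ be their union. We let $\epsilon_0$ be the smallest of the numbers $\epsilon$, and $\cG$ the complement in $\cB$ of the union of the sets $\mathcal E$. \qed

\medskip
Corollary \ref{cor:main} follows from Lemma \ref{lem:coord}(4) and from the last statement of Lemma \ref{lem:pole}. For Remark \ref{rem:poly}, notice that the rank condition is open with respect to $C^4$ changes of a basis of $\cW_1$. So we can take for $\cW_1$ the space of all the polynomials in $\cW$ of degree at most $n$, with $n$ large.

\section{Quartic interactions}\label{sec:quartic}

We prove Theorem \ref{th:quartic}. The elements of $\mathcal N$ are in $H^1$, by Lemma \ref{lem:visible}. So \ref{H4} says that $\mathcal N=\C Y$. Both \ref{H3} and \ref{H4} persist when $F$ is replaced by $F+W(S)$ with $W$ small. Indeed the dimension of a kernel cannot increase, while $\rmi\phi$ and $Y$ persist.

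\subsection{The growth rate}
We first take $W=0$. Let $p_\varepsilon=(\varepsilon(P^2+bS^2),\omega_0,0)$, and let $\phi_\varepsilon$ be the standing wave of Lemma \ref{lem:coord}(4). A subscript $\varepsilon$ denotes quantities computed at $\phi_\varepsilon$. By \eqref{eq:Y},
\[
(\cL_\varepsilon-z_0\Sigma_3)Y_\varepsilon=-\varepsilon Z_\varepsilon,\qquad\text{where}\quad Z=4P\,(0,\bar\phi)+2|\phi|^2e_P .
\]
Define
\begin{equation}\label{eq:c}
c=\frac{\langle Z,Y\rangle}{\|\phi\|_2^2}=\frac1{\|\phi\|_2^2}\int\big(4P^2+2|\phi|^4\big)\,dx>0,\qquad\tilde Z=Z+c\,\Sigma_3Y .
\end{equation}
Then $\langle\tilde Z_\varepsilon,Y_\varepsilon\rangle=0$. At $\varepsilon=0$, both $Y$ and $\tilde Z$ belong to the sector $\ell=1$.

By Lemma \ref{lem:pole} there are $z_\varepsilon\to z_0$ with $\Im z_\varepsilon\ge0$, and nonzero $X_\varepsilon\in\ker T(z_\varepsilon,p_\varepsilon)$. By \eqref{eq:red} we can normalize them so that $X_\varepsilon=Y_\varepsilon+U_\varepsilon$, with $QU_\varepsilon=0$ and $U_\varepsilon\to0$. Then
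\begin{equation}\label{eq:Ueps}
T(z_\varepsilon,p_\varepsilon)U_\varepsilon=\cR(z_\varepsilon,\omega_0)\big(\varepsilon Z_\varepsilon+(z_\varepsilon-z_0)\Sigma_3Y_\varepsilon\big).
\end{equation}
We pair the equation $(\cL_\varepsilon-z_\varepsilon\Sigma_3)X_\varepsilon=0$ with the exponentially decaying function $Y_\varepsilon$. This gives $(z_\varepsilon-z_0)\langle\Sigma_3Y_\varepsilon,X_\varepsilon\rangle=-\varepsilon\langle Z_\varepsilon,X_\varepsilon\rangle$, that is
\begin{equation}\label{eq:zeps}
(z_\varepsilon-z_0-\varepsilon c_\varepsilon)\,\langle\Sigma_3Y_\varepsilon,X_\varepsilon\rangle=-\varepsilon\langle\tilde Z_\varepsilon,U_\varepsilon\rangle .
\end{equation}
Since $\langle\Sigma_3Y_\varepsilon,X_\varepsilon\rangle\to-\|\phi\|^2_2$, we get $z_\varepsilon-z_0=\varepsilon c+o(\varepsilon)$. The operator $Q'T$ is invertible on $\ker Q$. So by \eqref{eq:Ueps}, $U_\varepsilon/\varepsilon$ converges in $\cH_{-\delta}$ to the unique solution of
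\begin{equation}\label{eq:U}
T(z_0,p_0)U=\cR\tilde Z,\qquad QU=0 .
\end{equation}
The number $c_\varepsilon$ is real. Hence \eqref{eq:zeps} and Lemma \ref{lem:real} give $\Im z_\varepsilon=\Gamma\varepsilon^2+o(\varepsilon^2)$, with
\begin{equation}\label{eq:Gamma}
\Gamma=\|\phi\|_2^{-2}\,\Im\langle\tilde Z,U\rangle\ge0 .
\end{equation}
This number depends neither on $b$ nor on the choice of $Q$.

The same computation applies to $F+W(S)$. It gives $\tilde Z_W$, $U_W$ and $\Gamma(W)$, which are continuous in $W$. So the set where $\Gamma(W)>0$ is open, and it remains to prove that it is dense.

\subsection{Generic positivity of $\Gamma$}
Suppose that $\Gamma$ vanishes on an open set. After changing $F$, we can assume that $\Gamma(W)=0$ for all small $W=W(S)$.

We need a scattering state $\Psi$ with incoming pattern $A=ue_\uparrow\in E_1$. The kernel of the adjoint of $T(z_0,p_0)$ has dimension one. It is spanned by $V_0Y$, because $\cR^*V_0Y=\cR V_0Y=-Y$. Moreover $\langle\Psi^0_A,V_0Y\rangle=0$. So \eqref{eq:scatt} can be solved. By Lemma \ref{lem:real},
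\[
\langle\Psi,\,\tilde Z_W-(V_{(W,\omega_0,0)}-V_0)U_W\rangle=0\qquad\text{for all small }W .
\]
We differentiate at $W=0$. By \eqref{eq:c}, $\tilde Z_W$ depends on $W$ only through the wave. The only term of $\tilde Z_W$ which is linear in the wave is $c\Sigma_3Y$, and it is paired with $\Psi_2=O(e^{-\kappa r})$. Therefore
\begin{equation}\label{eq:small}
|\langle\Psi,\dot V(W)U\rangle|\le C\|\dot\phi(W)\|_{L^2_{-\delta}}\qquad\text{for all }W=W(S).
\end{equation}

Next we compute the tail of $U$. This function is smooth, lies in the sector $\ell=1$, and solves $(\cL-z_0\Sigma_3)U=\tilde Z$. It has no incoming part, and it has no outgoing part because $\Gamma=0$. We have $\tilde Z=(0,-c\,\overline{\gamma\phi_{\omega_0}})+O(e^{-2\kappa r})$. Let $\phi'=\partial_E\phi_E|_{E=\omega_0}$. Then $(D_m+\omega_0)\gamma\phi'=-\gamma\phi_{\omega_0}$. So Lemma \ref{lem:asym} applies to $U-(0,c\,\overline{\gamma\phi'})$. We obtain \eqref{eq:decay} for $U$, and
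\[
\overline{U_2}=\gamma(c\,\phi'+\eta)+O(e^{-3\kappa r/2}),
\]
with $\eta$ a decaying solution of $D_m\eta=\omega_0\eta$.

The matrix $-\rmi\beta\gamma$ exchanges the upper and the lower spinor. To leading order in $1/r$, the lower spinors of $\phi_{\omega_0}$ and of $\eta$ are $\rmi\mu\sigma_r$ times the upper ones. So the leading terms of $\phi_{\omega_0}^*\beta\gamma\eta$ cancel, and this function is $O(e^{-2\kappa r}r^{-3})$. On the other hand,
\[
\phi_{\omega_0}^*\beta\gamma\phi'=-u\,f_{\omega_0}^2\,\partial_E\Big(\frac{h_E}{f_E}\Big)\Big|_{E=\omega_0},\qquad\frac{h_E}{f_E}=\sqrt{\frac{m-E}{m+E}}+\frac1{(m+E)r}.
\]
Since $c>0$, we conclude that
\[
d_S(U)=e^{-2\kappa r}r^{-2}\big(c_2u+O(1/r)\big),\qquad c_2\neq0 .
\]

So case (b) of Lemma \ref{lem:pairing} applies to $X=U$. By \eqref{eq:small} with $W=W_R$, the left side of \eqref{eq:pairing} is $o(e^{-\kappa R})$. Hence $\cI_-=0$. But $\zeta_S^-=(1-\rmi\mu\nu)u$, and \eqref{eq:I} with \eqref{eq:mellin} gives
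\[
\cI_-=(1+\rmi\mu\nu)\,c_2\int_{-1}^1u^2\,du\;\frac1{2\kappa}\int_0^\infty S^{\lambda-1}\chi''(S)\,dS=\tfrac23(1+\rmi\mu\nu)\,c_2\,(\lambda-1)(\lambda-2)\,m_1\neq0 .
\]
This contradiction, together with Proposition \ref{prop:orb}, proves Theorem \ref{th:quartic}. \qed

\appendix
\section{From linear to orbital instability}

The following argument is that of \cite[Sect.~5.1]{Henry}, adapted to the presence of symmetries. See \cite{GO} for the NLS.

\begin{proposition}\label{prop:orb}
For admissible $G$, a linearly unstable standing wave of \eqref{eq:NLDE} is orbitally unstable.
\end{proposition}

\begin{proof}
Fix an integer $s\ge2$. All norms are in $H^s$, which is an algebra. Write $\psi=e^{-\rmi\omega t}(\phi+\rho)$. The map $\rho(0)\mapsto\rho(1)$ is defined near $0$, and has the form $\rho\mapsto\mathsf M\rho+O(\|\rho\|^2)$ with $\mathsf M=e^{-\rmi\fL}$. We complexify the real space $H^s$. Eigenfunctions are in $H^s$, so $\mathsf M$ has spectral radius $\varrho>1$, and $\|\mathsf M^j\|\le C\varrho^{3j/2}$. A point $\mathsf z$ of the spectrum with $|\mathsf z|=\varrho$ is an approximate eigenvalue.

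The tangent space $\mathcal T$ of the orbit at $\phi$ lies in $\ker\fL$, so $\mathsf M=1$ on $\mathcal T$. If $\|\xi\|=1$ and $(\mathsf M-\mathsf z)\xi$ is small, then
\[
(\varrho-1)/2\le\|(\mathsf M-1)\xi\|\le(1+\|\mathsf M\|)\dist(\xi,\mathcal T_\C).
\]
So $\dist(\xi,\mathcal T_\C)\ge c_3$ for a fixed $c_3\in(0,1]$. Given $n$, choose such a $\xi$ with $\|\mathsf M^j\xi-\mathsf z^j\xi\|\le c_3/4$ for $j\le n$. After replacing $\xi$ by $\rmi\xi$ if necessary, we have $\dist(\Re(\mathsf z^n\xi),\mathcal T)\ge c_3\varrho^n/2$.

Let $\rho(0)=\epsilon\varrho^{-n}\Re\xi$. Then $\|\mathsf M^j\rho(0)\|\le2\epsilon\varrho^{j-n}$ for $j\le n$. If $\|\rho(i)\|\le3\epsilon\varrho^{i-n}$ for all $i<j$, then
\[
\|\rho(j)-\mathsf M^j\rho(0)\|\le C\epsilon^2\sum_{i<j}\varrho^{3(j-i)/2}\varrho^{2(i-n)}\le C'\epsilon^2\varrho^{2(j-n)} .
\]
For small $\epsilon$, independent of $n$, the induction continues up to $j=n$. So $\|\rho(n)\|\le3\epsilon$ and $\dist(\rho(n),\mathcal T)\ge c_3\epsilon/8$.

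Translations tending to infinity send $\phi$ weakly to $0$. Hence near $\phi$ the orbit is an embedded smooth submanifold tangent to $\mathcal T$. It follows that $\psi(n)$ is at distance at least $c_3\epsilon/8-O(\epsilon^2)$ from the orbit. We fix a small $\epsilon$ and let $n\to\infty$. Then $\rho(0)\to0$, which proves the claim.
\end{proof}

\end{document}
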